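\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\MO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\title[Regular prime Fano threefolds of genus 8]{Regular prime Fano threefolds of genus 8 over imperfect fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify regular, not necessarily smooth, prime Fano threefolds of genus 8 over separably closed fields of positive characteristic. Each of them is geometrically normal, and is a linear section either of the Grassmannian variety $\Gr(6,2)$ or, in characteristic two, of an eightfold attached to a purely inseparable biquadratic extension of the base field. The second case occurs for every such extension, and it remains distinct from the first over the algebraic closure.
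\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In characteristic zero, prime Fano threefolds of genus $8$ are linear sections of the Grassmannian variety $\Gr(6,2)\subset\P^{14}$. This is due to Gushel and Mukai \cite{Gus83}, \cite{Gus92}, \cite{Muk89}, and it is one case of Mukai's description of prime Fano threefolds, for which see \cite{BKM25}. Kanemitsu and Tanaka proved the same statement for smooth threefolds over algebraically closed fields of positive characteristic \cite[Theorem 1.2]{KT26a}, and then treated the remaining genera \cite{KT26b}.

In positive characteristic, smooth Fano varieties do not suffice to describe fibrations. The generic fibre of a morphism from a smooth variety is regular, but its base field is imperfect, and it can be geometrically non-normal or even non-reduced. Already regular del Pezzo surfaces can have $H^1(\MO)\neq0$ \cite{Mad16}. In this paper we extend the theorem of \cite{KT26a} from smooth threefolds to regular ones, with no assumption on the characteristic or on the geometric singularities. It turns out that a second ambient variety is needed.

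\begin{dfn}
Let $k$ be a separably closed field. A {\em regular prime Fano threefold} over $k$ is a regular integral projective $k$-scheme $X$ of dimension three such that $H^0(X,\MO_X)=k$, $-K_X$ is ample, and $\Pic X=\Z K_X$. Its {\em genus} $g$ is given by $(-K_X)^3=2g-2$.
\end{dfn}

\begin{dfn}\label{d Sigma}
We call a four-dimensional $k$-algebra $A$ with an involution $u\mapsto\bar u$ {\em admissible} if either
\begin{enumerate}
\item $A=M_2(k)$ and $\bar u$ is the adjugate matrix of $u$, or
\item $k$ has characteristic two, $A=k(\sqrt a,\sqrt b)$ is a field, and $\bar u=u$.
\end{enumerate}
Set $N(u):=u\bar u\in k$. In the projective space $\P^{14}$ with coordinates $(x,\alpha,\beta,u,v,w)\in k^3\oplus A^3$, let $\Sigma_A$ be defined by the fifteen quadrics
\begin{equation}\label{e Sigma}
\begin{gathered}
x\alpha=N(u),\qquad x\beta=N(v),\qquad xw=u\bar v,\\
\beta u=wv,\qquad \alpha v=\bar wu,\qquad \alpha\beta=N(w).
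\end{gathered}
\end{equation}
\end{dfn}

These equations say that a Hermitian $3\times3$ matrix over $A$ has rank one. For $A=M_2(k)$ we have $\Sigma_A=\Gr(6,2)$. Our main results are the following.

\begin{thm}[Theorem \ref{t normal}, Theorem \ref{t main}]\label{intro main}
Let $X$ be a regular prime Fano threefold of genus $8$ over a separably closed field $k$ of characteristic $p>0$. Then $X$ is geometrically normal, and
\[
X\simeq\Sigma_A\cap L
\]
for an admissible algebra $A$ and a $9$-dimensional linear subvariety $L\subset\P^{14}_k$. In particular, $X$ is a linear section of $\Gr(6,2)$ if $p\neq2$ or $[k:k^2]\leq2$.
\end{thm}

\begin{thm}[Theorem \ref{t example}, Proposition \ref{p invariant}]\label{intro example}
Let $k$ be a separably closed field of characteristic two and let $A=k(\sqrt a,\sqrt b)$ be of degree $4$ over $k$. For a general $9$-dimensional linear subvariety $L\subset\P^{14}_k$, the following hold for $X:=\Sigma_A\cap L$.
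\begin{enumerate}
\item $X$ is a regular prime Fano threefold of genus $8$.
\item $X\times_k\ol k$ is singular along a curve, and is not a linear section of $\Gr(6,2)$ by a $\P^9$.
\item The field $A$ is determined by $X$.
\end{enumerate}
\end{thm}

Thus the statement of \cite[Theorem 1.2]{KT26a} holds for all regular prime Fano threefolds of genus $8$ over $k$ if and only if $p\neq2$ or $[k:k^2]\leq2$.

\begin{rem}
\begin{enumerate}
\item For $k=\ol k$, Theorem \ref{intro main} is \cite[Theorem 1.2]{KT26a}. Our proof uses neither that theorem nor the theory of smooth Fano threefolds in \cite{FanoI}, \cite{FanoII}.
\item Over an arbitrary field, if $X$ is regular and prime of genus $8$ over the separable closure, then the description holds after a finite separable extension. We do not study its descent, nor other genera.
\item For a field $A$, the point set $\Sigma_A(k)$ is known in incidence geometry as a Veronesean representation of $\P^2(A)$ \cite{KSV15}. Over $\ol k$, the variety $\Sigma_A$ becomes a weighted Pfaffian variety of the kind that Ide and Mukai use for Brill--Noether special curves of genus $8$ \cite{IM03}, \cite{Muk22}. What is new in Theorem \ref{intro example} is that such a variety has a form whose threefold sections are regular and prime.
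\end{enumerate}
\end{rem}

\subsection{Application to fibrations}

\begin{cor}
Let $f:\mathcal X\to T$ be a projective morphism of varieties over an algebraically closed field of characteristic $p>0$. Assume that its generic fibre, taken over the separable closure of $K(T)$, is a regular prime Fano threefold of genus $8$. Then a general fibre of $f$ is normal. It is a linear section of $\Gr(6,2)$ if $p>2$ or $\dim T=1$. The latter conclusion can fail when $p=2$, $\dim T=2$, and $\mathcal X$ is smooth.
\end{cor}

Indeed, the separable closure $k$ of $K(T)$ satisfies $[k:k^p]=p^{\dim T}$, so it suffices to spread out the two theorems above.

\subsection{Overview of the proof of Theorem \ref{intro main}}

The proof has four steps.
\begin{enumerate}
\item[(a)] $X$ is geometrically normal (Section \ref{s normal}).
\item[(b)] $|-K_X|$ embeds $X$ into $\P^9$ as an intersection of quadrics (Section \ref{s embed}).
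\item[(c)] $X\times_k\ol k$ is not covered by lines (Section \ref{s lines}).
\item[(d)] The equations of $X$ can be written as (\ref{e Sigma}) (Section \ref{s linear}).
\end{enumerate}

Over $\ol k$, factoriality is lost, but the degrees of surfaces still lie in $14\Z[1/p]$. We use this constraint in each of (a)--(c). In (a) we combine it with adjunction on the conductor. For $p=2$ we also lift sections by the trace of Frobenius, as in \cite{Sch14}. Step (b) follows the pattern of \cite{SB97} and \cite{FanoI}: Koll\'ar's vanishing argument, then generic members.

As in \cite{KT26a} (cf.\ \cite{Gus92}, \cite{Tak89}), step (d) starts with the double projection from a general point. Its image lies on a quadric containing a Veronese surface. Such quadrics correspond to plane conics, and we show that our conic is regular. A smooth conic leads to $M_2(k)$, and a regular non-smooth conic leads to a field $A$. From there we do not construct elliptic curves or vector bundles. Instead, a matrix factorisation of the quadric gives the equations directly.

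\section{Preliminaries}

\subsection{Notation}

\begin{enumerate}
\item $k$ is a separably closed field of characteristic $p>0$, and $\ol Z:=Z\times_k\ol k$. Smooth $k$-rational points are dense on any geometrically integral variety over $k$.
\item In Sections \ref{s normal}--\ref{s linear}, $X$ is a regular prime Fano threefold of genus $8$ over $k$ and $H:=-K_X$. Pullbacks of $H$ are again denoted by $H$. Every member of $|H|$ is a prime divisor, and $R:=\bigoplus_mH^0(X,mH)$ is a UFD.
\item We use the classification of varieties of minimal degree \cite{EH87}. Those of degree $3$ or at least $5$ are rational normal scrolls, where cones are allowed.
\end{enumerate}

\subsection{Known results}

We use the following results.
\begin{enumerate}
\item[(K1)] Let $V$ be a normal projective variety over $k$ with $H^0(V,\MO_V)=k$, and let $Y$ be the normalisation of $\ol V_{\rm red}$. Then $\pi:Y\to V$ is a universal homeomorphism and $K_Y+(p-1)C\sim\pi^*K_V$ for an effective Weil divisor $C$. If $V$ is not geometrically normal, then $C\neq0$ \cite[Lemma 2.2, Theorem 4.2]{Tan18}, \cite[Theorem 1.1]{PW22}, \cite[Theorem 3.16]{Tan21}.
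\item[(K2)] Let $S$ be a prime divisor on a normal $\Q$-factorial variety $Y$, with normalisation $S^\nu$. Then $(K_Y+S)|_{S^\nu}=K_{S^\nu}+\Delta_S$, where each coefficient of the different $\Delta_S$ is at least $1$ or equal to $1-1/m$ for some $m\in\Z_{>0}$. If $\Delta_S=0$, then $S$ is regular in codimension one \cite[Sections 3.3 and 4.1]{Kol13}.
\item[(K3)] Let $V$ be a normal projective lci variety over $\ol k$ and $D$ an ample Cartier divisor. A nonzero class in $H^1(V,-D)$ killed by Frobenius gives a purely inseparable cover $\rho:V'\to V$ of degree $p$, where $V'$ is an lci variety and $K_{V'}=\rho^*(K_V-(p-1)D)$ \cite[II.6.1]{Kol96}.
\item[(K4)] Let $V$ be a projective lci variety over $\ol k$ with $-K_V$ ample. Through a general point $y$ there is a rational curve $f:\P^1\to V$ with $f(0)=y$ and $\deg f^*(-K_V)\leq\dim V+1$. The deformations of $f$ fixing $f(0)$ have dimension at least $\deg f^*(-K_V)$ \cite[II.1.3, II.5.14, II.5.15]{Kol96}.
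\end{enumerate}

\subsection{Quadrics containing a Veronese surface}\label{ss quadric}

Let $A=M_2(k)$. Up to sign, $N(u)$, $N(v)$ and the entries of $u\bar v$ are the six maximal minors of the $4\times2$ matrix $\binom uv$. Hence the chart $x=1$ of $\Sigma_A$ is the big cell of $\Gr(6,2)$. The fifteen independent quadrics (\ref{e Sigma}) vanish on it, so they span the Pl\"ucker relations. Therefore $\Sigma_A=\Gr(6,2)$.

Let $V$ be a vector space with basis $y_0,y_1,y_2$. For an admissible algebra $A$, define $u_0,v_0\in A\otimes V$ by
\[
u_0=\begin{pmatrix}y_0&0\\y_1&y_0\end{pmatrix},\
v_0=\begin{pmatrix}y_2&y_1\\0&y_2\end{pmatrix}
\qquad\text{or}\qquad
u_0=y_0+\sqrt a\,y_1,\ v_0=y_0+\sqrt b\,y_2
\]
in the two cases of Definition \ref{d Sigma}. The following hold by inspection.
\begin{enumerate}
\item[(i)] The components of $u_0,v_0$ span $V$.
\item[(ii)] $\alpha:=N(u_0)$, $\beta:=N(v_0)$ and the four components of $w:=u_0\bar v_0$ form a basis of $S^2V$.
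\item[(iii)] For suitable values of $y_0,y_1,y_2$ in $k$, the pair $(u_0,v_0)$ is of the form $(\text{unit},0)$, and for others it is of the form $(0,\text{unit})$.
\end{enumerate}
Write $z_{ij}:=y_iy_j\in S^2V$. The next lemma adapts the orbit computation in the proof of \cite[Lemma 2.4]{KT26a} to imperfect fields.

\begin{lem}\label{l quadric}
Let $0\neq Q\in\Ker(S^2(S^2V)\to S^4V)$. After rescaling $Q$ and changing the basis of $V$, one of the following holds.
\begin{enumerate}
\item $Q=l_1l_2-l_3l_4$ for some $l_i\in S^2V$.
\item $p=2$ and $Q=z_{00}(z_{11}+az_{22})+z_{01}^2+az_{02}^2$ for some $a\in k\setminus k^2$.
\item $Q=\alpha\beta-N(w)$ for some admissible algebra $A$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $(f\wedge g)(f'\wedge g')\mapsto(ff')(gg')-(fg')(gf')$ identifies $S^2(\wedge^2V)$ with the kernel, equivariantly under ${\rm GL}(V)$. So $Q$ corresponds to a ternary quadratic form $\phi$, which matters only up to similarity. As $k$ is separably closed, there are the following possibilities.

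If $\phi$ is a product of linear forms over $k$, then (1) holds. All smooth forms are similar to each other. The quadric (3) for $A=M_2(k)$ is smooth, so it is not of type (1) over $\ol k$, and it represents this class.

Otherwise $p=2$ and $\phi$ is similar to an anisotropic diagonal form $\langle1,a\rangle$ or $\langle1,a,b\rangle$. The former gives (2). In the latter case $A=k(\sqrt a,\sqrt b)$ has degree $4$, and
\[
\alpha\beta-N(w)=a(z_{00}z_{11}+z_{01}^2)+b(z_{00}z_{22}+z_{02}^2)+ab(z_{11}z_{22}+z_{12}^2).
\]
This corresponds to $\langle a,b,ab\rangle$, which is similar to $\langle1,a,b\rangle$.
\end{proof}

\section{Geometric normality}\label{s normal}

\subsection{Degrees of surfaces}

\begin{nota}\label{n Y}
Let $Y$ be the normalisation of $\ol X_{\rm red}$, and write $K_Y+(p-1)C\sim-H$ as in (K1). On $Y$, set $d:=H^3$ and $\deg S:=H^2\cdot S$ for a Weil divisor $S$. Note that $14/d$ is the multiplicity of $\ol X$, which is a power of $p$.
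\end{nota}

\begin{lem}\label{l degree}
For every Weil divisor $S$ on $Y$, there are integers $j\geq0$ and $n$ with $p^jS\sim nH$. The integers $d$ and $\deg S$ are divisible by $7$ if $p\neq7$, and are even if $p\neq2$.
\end{lem}

\begin{proof}
A prime divisor on $X$ lies in $\Z H$, and its pullback is $p^j$ times the corresponding prime divisor on $Y$. Hence $d,\deg S\in14\Z[1/p]$.
\end{proof}

In particular, $Y$ is $\Q$-factorial and $-K_Y\equiv rH$ for some rational number $r\geq1$.

\begin{lem}\label{l adj}
Let $S\equiv cH$ be a prime divisor on $Y$ and let $T$ be the minimal resolution of $S^\nu$. Then either $K_T+H$ is nef, or $T=\P^2$ and $\deg S\in\{1,4\}$, or $T$ is a $\P^1$-bundle whose fibres have $H$-degree one. Moreover,
\begin{equation}\label{e adj}
(r-c-1)\deg S+H\cdot\Delta_S=-(K_T+H)\cdot H
\end{equation}
is an even integer which is at most $2$.
\end{lem}

\begin{proof}
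Every $(-1)$-curve on $T$ has positive $H$-degree, so the first assertion follows from the cone theorem. In each of the three cases, the even integer $(K_T+H)\cdot H$ is at least $-2$. The equality follows from (K2).
\end{proof}

\begin{lem}\label{l finite}
If $p\neq7$, then only finitely many curves of $H$-degree one pass through a smooth point of $Y$.
\end{lem}

\begin{proof}
Otherwise, a one-parameter family of such curves through a smooth point $P$ sweeps out a prime divisor $S\equiv cH$. Let $m$ be its multiplicity at $P$. Blow up $P$, let $E$ be the exceptional divisor, and let $T$ be the minimal resolution of the normalised proper transform of $S$. On $T$ we have $H^2=\deg S\geq7$, $H\cdot E=0$ and $E^2=-m$.

Let $\ell\subset T$ be a general curve of the family and set $\mu:=E\cdot\ell\geq1$. The Hodge index theorem gives $\ell^2=0$. Since $(\mu H-E)\cdot\ell=0$, it also gives $(\mu H-E)^2\leq0$, and hence $m\geq\deg S$. By adjunction,
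\[
-2\leq K_T\cdot\ell\leq c-r+(2-m)\mu\leq c+1-\deg S.
\]
This is impossible, because $c\leq(\deg S)/7$ and $\deg S\geq7$.
\end{proof}

\begin{lem}\label{l p2}
If $C\neq0$, then $p=2$ and $C$ is a prime divisor.
\end{lem}

\begin{proof}
Let $B$ be a component of $C$. By Lemma \ref{l adj},
\[
\frac{\deg((p-1)C-B)\cdot\deg B}{d}+H\cdot\Delta_B\in\{0,2\}.
\]
If $p\neq7$, then the first term is zero or at least $49/14$. Hence $(p-1)C=B$, as required.

If $p=7$, then the bound forces $d=14$ and $\deg C=\deg B=2$. The first term is $10/7$, so $H\cdot\Delta_B=4/7$. This contradicts (K2), since every nonzero coefficient of $\Delta_B$ is $1/2$ or at least $2/3$.
\end{proof}

\subsection{Characteristic two}

Assume $p=2$. We call a prime divisor $S$ on $Y$ {\em special} if $K_Y+S\equiv-H$.

\begin{lem}\label{l special}
A special divisor $S$ is of one of the following types.
\begin{enumerate}
\item[(R)] $(S^\nu,H)$ is a rational normal scroll.
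\item[(E)] $(S^\nu,H)$ is the cone over an elliptic normal curve, and $\Delta_S=0$.
\item[(D)] $(S^\nu,H)$ is a del Pezzo surface of degree $7$ with at worst an $A_1$-singularity, and $\Delta_S=0$.
\end{enumerate}
We have $h^0(Y,K_Y+S+2H)\geq\deg S-1$, and the inequality is strict for type {\rm(D)}.
\end{lem}

\begin{proof}
On the minimal resolution $T$ we have $K_T+\Delta_T\equiv-H$, where $\Delta_T\geq0$ pushes forward to $\Delta_S$. If $K_T+H$ is nef, then $\Delta_T=0$ and $T$ is a weak del Pezzo surface. Its degree is divisible by $7$, so we get (D). Otherwise $T$ is a $\P^1$-bundle over a curve of genus $g$, and $2-2g=H\cdot\Delta_S$. If $g=0$, then we get (R). If $g=1$, then $\Delta_S=0$, so the horizontal part of $\Delta_T$ is contracted by $H$, and we get (E).

We now prove the inequality. The residue map $\omega_Y(S)\to\omega_S$ is surjective outside the finitely many non-Cohen--Macaulay points of $Y$. Hence its image contains $\mathfrak a\,\omega_{S^\nu}$ for an ideal $\mathfrak a\subset\MO_{S^\nu}$ of finite colength. In each case $H$ is very ample on $S^\nu$. Let $\Gamma=\{\gamma=0\}$ be a general hyperplane section of $S^\nu$. It is a smooth curve of genus $g\leq1$ which avoids $V(\mathfrak a)$ and the singular points, and $g=1$ for type (D).

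Let $U\subset H^0(Y,\omega_Y(S+2H))$ be the subspace of sections whose residue lies in $H^0(\omega_{S^\nu}(2H))$. Dividing this residue by $\gamma$ and taking the residue along $\Gamma$, we get a linear map
\[
U\to H^0(\Gamma,\omega_\Gamma(H)).
\]
The target has dimension $\deg S+g-1$, so it suffices to prove surjectivity.

Take $\theta\in H^0(\omega_\Gamma(H))$ and $q=2^e\gg0$. Let $\Tr$ denote the trace of the $e$-th Frobenius, which commutes with residues. Since $g\leq1$, Frobenius is injective on $H^1$ of negative line bundles on $\Gamma$. By duality, $\theta=\Tr\theta'$ for some $\theta'\in H^0(\omega_\Gamma(qH))$. By Serre vanishing, $\theta'$ is the residue of some $\zeta\in H^0(\mathfrak a\,\omega_{S^\nu}(\Gamma+qH))$, and $\gamma^q\zeta$ is the residue of some $\eta\in H^0(\omega_Y(S+2qH))$. Then $\Tr\eta$ has residue $\gamma\Tr\zeta$ along $S$. Hence $\Tr\eta$ lies in $U$ and maps to $\theta$.
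\end{proof}

\begin{thm}\label{t normal}
In every characteristic $p>0$, $X$ is geometrically normal.
\end{thm}

\begin{proof}
Suppose not. By (K1) and Lemma \ref{l p2}, $p=2$ and $C$ is special.

{\em Step 1: every effective divisor numerically equivalent to $H$ is prime and special.}
Lemma \ref{l special} and the non-negativity of the $\Delta$-genus \cite[Theorem 4.2]{Fuj90} give
\[
\deg C-1\leq h^0(Y,H)\leq d+3.
\]
Thus $\deg C\leq d$ by Lemma \ref{l degree}. By Riemann--Roch,
\[
\chi(Y,H)+\chi(Y,-H)-2\chi(\MO_Y)=-\tfrac12K_Y\cdot H^2=\tfrac12(d+\deg C)
\]
is an integer. Since $d\in\{7,14\}$, we get $\deg C=d$ and $r=2$. If $d=14$, then (\ref{e adj}) excludes prime divisors of degree $7$. So in both cases every prime divisor has degree at least $d$, and the claim follows.

{\em Step 2: there is a three-dimensional family of special divisors of type {\rm(R)}.}
Let $S_0$ be a special divisor of type (D) if there is one, and let $S_0:=C$ otherwise. The linear system $\Lambda:=|K_Y+S_0+2H|$ has dimension at least $6$ in the first case and at least $5$ in the second. Its members are special by Step 1.

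Consider the pairs $(P,S)$ where $P$ is a smooth point of $Y$ and $S\in\Lambda$ is singular at $P$. In the first case, we require in addition that the quadratic part of the equation of $S$ at $P$ does not define a smooth conic. For fixed $P$ we impose five conditions in the first case and four in the second. So the pairs form a family of dimension at least $4$. Each $S$ is reduced, hence the divisors $S$ that occur form a family of dimension at least $3$.

Suppose that such an $S$ is of type (E) or (D). Then $S$ is regular in codimension one and Cartier at $P$, so it is normal at $P$. For type (E), $P$ is the vertex of the cone, contradicting Lemma \ref{l finite}. For type (D), $P$ is an $A_1$-singularity, which we have excluded. Hence $S$ is of type (R).

{\em Step 3: contradiction.}
Let $\mathcal M$ be the moduli space of maps $\P^1\to Y$ of $H$-degree one. It is projective, and its universal family is a $\P^1$-bundle $\P(\mathcal E)$ with tautological class $H$. The class $D:=\det\mathcal E$ is ample, being the pullback of the Chow polarisation. For a curve $\Gamma\subset\mathcal M$, the number $D\cdot\Gamma$ is the degree $H^2$ of the ruled surface over $\Gamma$. This surface sweeps out a divisor on $Y$, so $D\cdot\Gamma\geq d$.

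The ruling of a special divisor of type (R) gives a rational curve on $\mathcal M$ of the minimal degree $d$, and this curve determines the divisor. With finitely many exceptions, these curves lie on components of $\mathcal M$ whose members cover $Y$. Such components are surfaces by Lemma \ref{l finite}. By bend and break, only finitely many rational curves of minimal degree pass through two given points. So they form a family of dimension at most $2$, contradicting Step 2.
\end{proof}

From now on $Y=\ol X$, which is a normal lci threefold.

\section{The anticanonical embedding}\label{s embed}

\begin{prop}\label{p h0}
We have $h^0(X,H)\geq10$.
\end{prop}

\begin{proof}
Let us show $H^1(\ol X,-2H)=0$. Otherwise, for some $m\geq2$, a nonzero class in $H^1(\ol X,-mH)$ is killed by Frobenius. The cover $V'$ given by (K3) has $-K_{V'}=(1+(p-1)m)H$, and $1+(p-1)m\geq3$. By (K4), $p=2$ and a rational curve of $H$-degree one passes through a general point of $V'$. Again by (K4), it moves in a positive-dimensional family through this point. The images in $\ol X$ contradict Lemma \ref{l finite}. By Serre duality, $H^2(X,H)=0$.

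Since $\ol X$ is normal, $(\Pic^0_{\ol X})_{\rm red}$ is an abelian variety. Its points are $p$-power torsion by Lemma \ref{l degree}, so it is trivial. Obstruction theory gives $0=\dim\Pic^0_{\ol X}\geq h^1(\MO_X)-h^2(\MO_X)$. As $h^3(\MO_X)=0$, we get $\chi(\MO_X)\geq1$. Finally, the symmetry $\chi(mH)=-\chi(-(m+1)H)$ yields
\[
\chi(mH)=\tfrac76m(m+1)(2m+1)+(2m+1)\chi(\MO_X).
\]
Therefore $h^0(X,H)\geq\chi(H)\geq10$.
\end{proof}

\begin{lem}\label{l scroll}
Let $Z\subset\P^n_k$ be the closure of the image of $X$ under a linear subsystem of $|H|$ of dimension $n\geq2$. Then $\ol Z$ is neither a curve nor a rational normal scroll of degree at least $3$.
\end{lem}

\begin{proof}
The ruling of such a scroll is given by the sections of $\omega_Z(\dim Z)$, so it is defined over $k$. A general $k$-rational point of the curve, or a general $k$-rational member of the ruling, lies in two hyperplanes. Its preimage contains a divisor on $X$. This divisor lies in two distinct members of $|H|$, which are prime, a contradiction.
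\end{proof}

\begin{prop}\label{p embed}
$|H|$ embeds $X$ into $\P^9$, the homogeneous coordinate ring is $R$, and the ideal $I$ of $X$ is generated by $15$ linearly independent quadrics.
\end{prop}

\begin{proof}
Let $Z\subset\P^n$ be the image of $X$ under $|H|$, where $n\geq9$. The system has no fixed component. Let $W\to X$ be the normalised blowup of its base scheme, and write
\[
H=M+\sum m_EE,\qquad K_W=-H+\sum a_EE,
\]
where $M$ is the free part and $E$ runs over the exceptional prime divisors. We have $m_E\geq1$, and $a_E\geq1$ because $X$ is regular. Below we take generic members of $|M|$, over the separable closure of a purely transcendental extension of $k$. The generic member $S$ is normal, each $E|_S$ is reduced, and $K_S=\sum(a_E-m_E)E|_S$.

{\em Step 1: $\dim Z=3$.}
Otherwise $Z$ is a surface of degree $e\geq9$ by Lemma \ref{l scroll}. Let $F$ be the generic fibre of $W\to Z$. From $14\geq H\cdot M^2=e\,(H\cdot F)$ we get $\sum m_EE\cdot F=H\cdot F=1$. So some $E$ has $m_E=1$ and maps birationally onto $Z$. Then $\sigma:=E|_S$ is a geometrically integral curve with $M\cdot\sigma=e$, and its coefficient in $K_S$ is non-negative.

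The image of $S$ in $X$ has trivial dualising sheaf. Let $T$ be the minimal resolution of its normalisation, so that the corresponding canonical divisor $K_T$ has non-positive coefficients. The moving part of $|H|$ on $T$ is numerically $e$ times a moving curve of $H$-degree one. By the Hodge index theorem its square is zero, so it is free. Hence $\sigma$ appears on $T$, and its coefficient in $K_T$ is zero. Thus $K_T\cdot\sigma\leq0$ and $\sigma^2\geq-2$. Since $\sigma$ has coefficient one in the fixed part, $H\cdot\sigma\geq e-2$. We obtain the contradiction
\[
14=H^2\geq H\cdot M+H\cdot\sigma\geq2e-2\geq16.
\]

{\em Step 2: $|H|$ is free and $n=9$.}
By Lemma \ref{l scroll}, $\deg Z\geq8$. As $M^3\leq14$, the morphism $W\to Z$ is birational. So the intersection $\Gamma$ of two generic members is a regular and geometrically integral curve. We have $h^0(\Gamma,M)\geq n-1\geq8$ and
\[
\deg K_\Gamma=M^3+\sum(a_E-m_E)E\cdot M^2\geq2M^3-H\cdot M^2\geq2M^3-14.
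\]
Hence $\chi(\Gamma,M)\leq7$ and $M|_\Gamma$ is special. Clifford's inequality gives $M^3\geq2(n-2)$, so $n=9$ and $M^3=H^3$. On the other hand,
\[
H^3-M^3=\sum m_EE\cdot(H^2+H\cdot M+M^2),
\]
and $H+M$ is ample on $W$. So there is no exceptional divisor.

{\em Step 3: equations.}
Now $\Gamma$ is cut out on $X$ by two sections $s_1,s_2$, and $\omega_\Gamma=\MO_\Gamma(H)$. It has arithmetic genus $8$ and its canonical map is birational. By Noether's theorem for non-hyperelliptic integral Gorenstein curves \cite{KM09}, its canonical ring $R_\Gamma$ is generated in degree one. Since $R_1\to H^0(\omega_\Gamma)$ is surjective, restricting first to $S$ and then to $\Gamma$ shows that $s_1,s_2$ is a regular sequence with $R/(s_1,s_2)=R_\Gamma$. Thus $R$ is Cohen--Macaulay and generated in degree one, and $\dim I_2=36-21=15$.

A general curve section of $\ol X$ is a smooth canonical curve. Suppose that $I$ is not generated by $I_2$. By Petri's theorem \cite{SD73}, this curve is trigonal and its quadrics cut out a surface scroll of degree $6$. Hence $\ol X$ lies on a fourfold scroll of degree $6$, whose rulings cut out divisors of degree $3$ on $\ol X$. This contradicts Lemma \ref{l degree}.
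\end{proof}

\section{Lines}\label{s lines}

For a point $P$, let $T_P\subset\P^9$ denote the embedded Zariski tangent space. Since $X$ is an intersection of quadrics, $\ol X\cap T_P$ is a cone with vertex $P$, and its rulings are the lines on $\ol X$ through $P$.

\begin{lem}\label{l all points}
If $p\neq7$, then only finitely many lines on $\ol X$ pass through any given point $P\in\ol X$.
\end{lem}

\begin{proof}
Write $\dim T_P=3+c$. As $\ol X$ is lci, its multiplicity at $P$ is at least $2^c$. Hence $c\leq3$, and $\ol X\not\subset T_P$ is not a cone with vertex $P$.

If $c=3$, then the projection from $P$ maps $\ol X$ onto a threefold of degree at most $6$ in $\P^8$, which is a scroll. A general ruling gives a surface on $\ol X$ lying in a $\P^3$. It has degree at most $2$, since $X$ is an intersection of quadrics. This contradicts Lemma \ref{l degree}.

So $c\leq2$. Suppose that there are infinitely many lines through $P$. They form a one-dimensional intersection of quadrics in $\P^{2+c}$, and every curve in it has degree divisible by $7$. Hence $c=2$, and three general quadrics of the system meet in a curve of degree $7$ and a residual line. By adjunction, the line meets the curve in a scheme of length $3$, so it lies on all the quadrics. This is a curve of degree one in the intersection, a contradiction.
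\end{proof}

\begin{prop}\label{p lines}
$\ol X$ is not covered by lines.
\end{prop}

\begin{proof}
For a smooth $k$-rational point $P$, the scheme of lines through $P$ is an intersection of conics in $\P^2_k$. These conics are not all zero and have no common factor, since $X$ contains no surface of degree at most $2$. So this scheme has length at most $4$.

Suppose that an integral component $B$ of the Hilbert scheme of lines has universal family $U$ dominating $X$. Then $U\to X$ is generically finite of degree at most $4$. If it were separable, a general $k$-rational member $\ell$ would have generically globally generated normal bundle. This is impossible, because $X$ is regular and $\deg N_{\ell/X}=-1$. Therefore $p\leq3$ and the separable degree $\nu$ is $1$ or $2$, where $\nu=2$ implies $p=2$.

Replace $B$ by the normalisation of $\ol B_{\rm red}$, and write $U=\P_B(\mathcal E)$ with tautological class $H$. By Lemma \ref{l all points}, $U\to\ol X$ is finite. Let $D$ be the pullback to $U$ of the ample class $\det\mathcal E$. Then
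\begin{equation}\label{e D}
D^3=0,\qquad H^2\cdot D=H\cdot D^2>0.
\end{equation}
If $\nu=1$, then $U\to\ol X$ is purely inseparable. So $D$ is numerically proportional to $H$ by Lemma \ref{l degree}, contradicting (\ref{e D}).

Assume $\nu=2$. Then $U$ is finite and purely inseparable over a normal Galois double cover of $\ol X$. The Galois involution $\iota$ therefore acts on curves and on numerical $\Q$-divisor classes of $U$, preserving the cubic form and $H$. We have $D+\iota D\equiv aH$ for some $a>0$. Hence $H^2\cdot D=\frac a2H^3$, and $(aH-D)^3=0$ gives $H\cdot D^2=\frac{a^2}6H^3$. By (\ref{e D}), $a=3$.

Let $\ell$ be a general fibre of $U\to B$ and set $\ell':=\iota(\ell)$. This curve maps bijectively onto a line, so $H\cdot\ell'=2^j$ for some $j$. Since $\iota D\cdot\ell'=0$, we get $D\cdot\ell'=3\cdot2^j$. So the ruled surface $U\times_B\ell'$ has $H^2=3\cdot2^j$. The degree of its image in $\ol X$ divides this number, contradicting Lemma \ref{l degree}.
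\end{proof}

\section{Linear section theorem}\label{s linear}

\subsection{Double projection from a point}

\begin{nota}\label{n P}
By Proposition \ref{p lines}, we can fix a smooth $k$-rational point $P\in X$ lying on no line of $\ol X$. Let $X'\to X$ be the blowup at $P$, with exceptional divisor $E$. Set $V:=\mathfrak m_P/\mathfrak m_P^2$, and fix $x\in R_1$ with $x(P)\neq0$. Let $G\subset R_1$ be the six-dimensional space of linear forms vanishing on $T_P$.

An element of $I_2$ has the form $xg+q$, where $g\in G$ and $q$ is a quadric in linear forms vanishing at $P$. Every $g\in G$ occurs, because $I_2$ generates $I$. Hence the quadratic terms at $P$ of the elements of $G$ span the conics defining the scheme of lines through $P$, which is empty. Also $X\cap T_P=\{P\}$ as a set. So $G$ generates $-K_{X'}=H-2E$, and defines a morphism
\[
\psi:X'\to Z\subset\P^5
\]
onto its image. We have $(H-2E)^3=6$, and $\deg Z\neq3$ by Lemma \ref{l scroll}. Therefore $\psi$ is birational and $\deg Z=6$.
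\end{nota}

\begin{lem}\label{l Veronese}
Taking the quadratic term of $g/x$ at $P$ gives an isomorphism $G\simeq S^2V$.
\end{lem}

\begin{proof}
Suppose that $S\in|H|$ has multiplicity $m\geq3$ at $P$. Its proper transform $S'$ satisfies $0\leq(H-2E)^2\cdot S'=14-4m$. So $m=3$ and this number is $2$. The multiplicity of the irreducible divisor $\ol S$ divides both $3$ and $14$, so $\ol S$ is integral. Thus $\psi(\ol{S'})$ is an integral surface of degree at most $2$, and it lies in two hyperplanes. Then two independent sections of $H$ vanish along $\ol S\sim H$, which is absurd.
\end{proof}

We identify $G$ with $S^2V$, and lift $V$ to a space of linear forms $y$ vanishing at $P$ with $y/x$ representing the given class. Then $R_1=kx\oplus V\oplus G$, and $\psi(E)$ is a Veronese surface. Let $k[G]$ be the homogeneous coordinate ring of $\P^5$.

\begin{lem}\label{l relations}
\begin{enumerate}
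\item $Z$ lies on a unique quadric $Q\in k[G]_2$.
\item For every $b\in\Ker(V\otimes G\to S^3V)$, there is $f\in k[G]_2$ with $b+f\in I_2$.
\end{enumerate}
\end{lem}

\begin{proof}
The elements of $I_2$ not involving $x$ form a space $I'$ of dimension $15-6=9$. Write such an element as $q+b+f\in S^2V\oplus(V\otimes G)\oplus S^2G$. Expanding at $P$, the terms of order two give $q=0$, and those of order three show that $b$ maps to zero in $S^3V$. So we get a linear map from $I'$ to the $8$-dimensional space $\Ker(V\otimes G\to S^3V)$. Its kernel consists of the quadrics containing $Z$, and has dimension at most one because $\deg Z>4$. Both assertions follow.
\end{proof}

\begin{prop}\label{p Q}
The ideal of $Z$ is generated by $Q$ and a cubic $F$. Moreover, $Q$ is as in Lemma \ref{l quadric}(3).
\end{prop}

\begin{proof}
Since $Q$ vanishes on $\psi(E)$, Lemma \ref{l quadric} applies. Case (1) is impossible, as nonzero elements of $R_1$ are primes of the UFD $R$. In cases (2) and (3), $Q$ is a product of two variables plus an irreducible form in the other variables. So $k[G]/(Q)$ is a UFD by Nagata's criterion, and the ideal of $Z$ is $(Q,F)$ with $\deg F=3$. Then $\omega_Z=\MO_Z(-1)$ pulls back to $\omega_{X'}$. Hence the conductor divisor of $Z$ vanishes, and $Z$ is normal. Every curve contracted by $\psi$ meets $E$. Therefore $\psi$ is an isomorphism over $Z\setminus\psi(E)$, and this open set is regular.

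It remains to exclude case (2); compare \cite[Proposition 4.2]{KT26a}. Consider the line
\[
\ell=\{z_{00}=z_{01}=z_{02}=z_{11}+az_{22}=0\}.
\]
It meets $\psi(E)$ only at the closed point $z_{12}^2=az_{22}^2$, which has degree two. The cubic $F|_\ell$ vanishes there, so it also vanishes at a $k$-rational point of $\ell$. This point lies on $Z\setminus\psi(E)$. But $Q$ vanishes to order two along $\ell$, so $Z$ is not regular at this point, a contradiction.
\end{proof}

\subsection{Proof of the linear section theorem}

\begin{thm}\label{t main}
There are an admissible algebra $A$ and a linear embedding $\P^9\subset\P^{14}$ such that $X=\Sigma_A\cap\P^9$ as schemes.
\end{thm}

\begin{proof}
By Proposition \ref{p Q}, we have $Q=\alpha\beta-N(w)$, where $\alpha,\beta\in G$ and $w\in A\otimes G$ have quadratic terms $N(u_0)$, $N(v_0)$ and $u_0\bar v_0$ at $P$. We use (i)--(iii) of Subsection \ref{ss quadric}. Define two $8\times8$ matrices with entries in $G$ by
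\[
\Phi(u,v):=(\beta u-wv,\ \alpha v-\bar wu),\qquad
\Psi(u,v):=(\alpha u+wv,\ \beta v+\bar wu)
\]
for $(u,v)\in A^2$. Then $\Phi\Psi=\Psi\Phi=Q\cdot{\rm id}$.

The components of $\Phi(u_0,v_0)$ lie in $\Ker(V\otimes G\to S^3V)$. By Lemma \ref{l relations}, there is $f\in A^2\otimes k[G]_2$ such that
\[
\Phi(u_0,v_0)+f=0\qquad\text{in }A^2\otimes R.
\]
Applying $\Psi$, we see that $\Psi f$ vanishes on $Z$. So we have an identity of polynomials
\[
\Psi f=Q\lambda+Fs,\qquad\lambda\in A^2\otimes G,\quad s\in A^2.
\]
Applying $\Phi$ gives $Qf=Q\,\Phi\lambda+F\,\Phi s$. The irreducible quadric $Q$ does not divide $F$, and $\Phi s$ is linear. Hence $\Phi s=0$ and $f=\Phi\lambda$. Set $(u,v):=(u_0,v_0)+\lambda\in A^2\otimes R_1$. Then the following hold on $X$:
\[
\beta u=wv,\qquad\alpha v=\bar wu,\qquad\alpha\beta=N(w).
\]

Set $x':=N(u)/\alpha$ in the fraction field of $R$. Substituting $v=\bar wu/\alpha$, we get
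\[
x'\alpha=N(u),\qquad x'\beta=N(v),\qquad x'w=u\bar v.
\]
As $\alpha$ and $\beta$ are coprime in $R$, we have $x'\in R_1$. Both $N(u)/x^2$ and $\alpha/x$ have leading term $N(u_0)$ at $P$, so $x'(P)\neq0$. By (i) and (ii), the fifteen components of $(x',\alpha,\beta,u,v,w)$ span $R_1$. They define a linear embedding $\P^9\subset\P^{14}$ with $X\subset\Sigma_A$.

Since $\dim I_2=15$, it is enough to show that the equations (\ref{e Sigma}) stay independent on $\P^9$. Use the decomposition $R_1=kx'\oplus V\oplus G$. Only the first six equations involve $x'$, and their coefficients of $x'$ are independent. The parts in $V\otimes G$ of the next eight are the components of $\Phi(u_0,v_0)$. They are independent, because the values $(wv_0,\bar wu_0)$ for $w\in A$ span $A^2$ by (iii). The last equation is $Q\neq0$. This completes the proof.
\end{proof}

\section{The inseparable case}

\begin{nota}\label{n A}
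Assume that $p=2$ and $A=k(\sqrt a,\sqrt b)$ has degree $4$. Write $i,j$ for the two square roots as elements of $A$. Then $A\otimes\ol k=\ol k[\epsilon,\delta]/(\epsilon^2,\delta^2)$, where $\epsilon=i+\sqrt a$ and $\delta=j+\sqrt b$. Over $\ol k$ we use as coordinates a symmetric $3\times3$ matrix $T$ and three vectors $e,f,g$ of length three, given by $(T_{11},T_{22},T_{33})=(x,\alpha,\beta)$ and
\[
(w,v,u)=(T_{23},T_{13},T_{12})+e\,\epsilon+f\,\delta+g\,\epsilon\delta.
\]
The equations (\ref{e Sigma}) become
\begin{equation}\label{e geometric}
\wedge^2T=0,\qquad Te=Tf=0,\qquad Tg=e\times f.
\end{equation}
Set $\Theta:=\{T=0,\ e\times f=0\}\subset\ol{\Sigma}_A$. It has dimension $6$, and it is smooth outside the plane $\Pi:=\{T=0,\ e=f=0\}$.
\end{nota}

\begin{lem}\label{l Sigma}
$\ol\Sigma_A$ is an integral arithmetically Gorenstein eightfold with $\omega\simeq\MO(-6)$, and it has the Hilbert function of $\Gr(6,2)$. It is smooth outside $\Theta$. On $\Theta\setminus\Pi$, the Jacobian matrix of {\rm(\ref{e geometric})} has rank $5$.
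\end{lem}

\begin{proof}
The complement of $\Theta$ is covered by the three charts $T_{ll}\neq0$, each isomorphic to $\mathbb A^8$. Substituting $T=(t_lt_m)$, we identify the homogeneous coordinate ring with the even part of
\[
B:=\ol k[t,e,f,g]/\bigl(t\cdot e,\ t\cdot f,\ (t\cdot g)t-e\times f\bigr),
\]
where $\deg t_l=1$ and the other variables have degree $2$. In $\operatorname{Spec}B$, the locus $t\neq0$ is smooth and irreducible of dimension $9$, and the locus $t=0$ has dimension $7$. The five equations are the submaximal Pfaffians of an alternating $5\times5$ matrix with entries $t_l,e_l,f_l,t\cdot g$, and they have degrees $3,3,4,4,4$. By \cite{BE77}, $B$ is a Gorenstein domain with $\omega_B=B(9-21)$. So its even part is a Gorenstein domain of dimension $9$ with $a$-invariant $-6$. Its $h$-vector is therefore $(1,6,6,1)$, as for $\Gr(6,2)$.

At a point of $\Theta\setminus\Pi$, we may assume that $e\neq0$ and $f$ is a multiple of $e$. The minors of $T$ have zero differential. The differentials $dT\,e$ and $dT\,f$ span a space of dimension $3$. The equations $Tg=e\times f$ add $2$ to the rank. Indeed, $d(e\times f)$ has rank $2$ and is orthogonal to $e$, while $e\cdot(dT\,g)=(dT\,e)\cdot g$.
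\end{proof}

\begin{thm}\label{t example}
For a general $9$-dimensional linear subvariety $L\subset\P^{14}_k$, the intersection $X:=\Sigma_A\cap L$ is a regular prime Fano threefold of genus $8$, and $\ol X$ is singular along a curve.
\end{thm}

\begin{proof}
By Bertini's theorem, $\ol L$ avoids $\Pi$ and is transversal to $\Theta\setminus\Pi$ and to $\ol\Sigma_A\setminus\Theta$. By Lemma \ref{l Sigma}, the singular locus of $\ol X$ is the curve $\Theta\cap\ol L$, and along it the Jacobian matrix of $X\subset\P^{14}$ has rank $10$.

Let us show that $X$ is regular along this curve. We use differentials over $\mathbb F_2$ on the affine cone. For $w=w_0+w_1i+w_2j+w_3ij$, we have $N(w)=w_0^2+aw_1^2+bw_2^2+abw_3^2$. At a point of $\Theta$, this gives
\[
d(\alpha\beta-N(w))=(w_1^2+bw_3^2)\,da+(w_2^2+aw_3^2)\,db=e_1^2\,da+f_1^2\,db.
\]
Likewise, $x\beta-N(v)$ and $x\alpha-N(u)$ give $e_l^2\,da+f_l^2\,db$ for $l=2,3$. Since $[A:k]=4$, the elements $da,db\in\Omega_{k/\mathbb F_2}$ are independent. So one of these three differentials is nonzero outside $\Pi$, although it vanishes as a differential over $k$. Thus $11$ equations of $X$ have independent differentials over $\mathbb F_2$. They are then independent in $\mathfrak m/\mathfrak m^2$ at the given point. As $X$ has codimension $11$, it is regular.

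By Lemma \ref{l Sigma}, we have $H^0(\MO_X)=k$, $H^2(\MO_X)=0$, $\omega_X=\MO_X(-1)$ and $\deg X=14$. It remains to compute $\Pic X$. Consider the $k[[\tau]]$-algebra of rank four given by
\[
i^2=\tau i+a,\qquad j^2=b,\qquad ji=(i+\tau)j,
\]
with the involution $\bar\imath=i+\tau$, $\bar\jmath=j$. Its special fibre is $A$ and its generic fibre is a quaternion algebra. The equations (\ref{e Sigma}) define a family over $k[[\tau]]$ with special fibre $\Sigma_A$, whose generic fibre is a form of $\Gr(6,2)$. It is flat, because the Hilbert functions agree. Cutting with $L$, we get a flat deformation $\mathcal X$ of $X$. As $L$ is general, the generic fibre of $\mathcal X$ is smooth, and its Picard group is generated by $\MO(1)$ by the Grothendieck--Lefschetz theorem.

Since $H^2(\MO_X)=0$, any line bundle on $X$ extends to $\mathcal X$. After a twist by some $\MO(n)$, the extension is trivial on the generic fibre. It is then trivial, because $X$ is a principal prime divisor on the regular scheme $\mathcal X$. Hence $\Pic X=\Z K_X$.
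\end{proof}

\begin{prop}\label{p invariant}
Let $X=\Sigma_A\cap L$ be a regular prime Fano threefold of genus $8$, where $A$ is any admissible algebra and $\dim L=9$. Then $X$ determines $A$. If $A$ is a field, then $\ol X$ is not a linear section of $\Gr(6,2)$ by a $\P^9$.
\end{prop}

\begin{proof}
Take $P$ as in Notation \ref{n P}. Since $X$ is smooth at $P$, the variety $\Sigma_A$ is smooth at $P$ and $L$ is transversal to it. By symmetry we may assume $x(P)\neq0$. The translations of $(u,v)$ on the chart $x=1$ extend to linear automorphisms of $\Sigma_A$, so we may assume $u(P)=v(P)=0$. By transversality, $\alpha$, $\beta$ and the components of $w$ restrict to a basis of $G$. So the unique quadric $Q$ of Lemma \ref{l relations} is $\alpha\beta-N(w)$.

If $A=M_2(k)$, then $Q$ is smooth. The same argument shows that $Q$ is smooth whenever $\ol X$ is a linear section of $\Gr(6,2)$ by a $\P^9$. If $A$ is a field, then $Q$ has rank $3$ over $\ol k$, and $N$ is its restriction to the radical of its bilinear form. The ratios of the values of $N$ form the subfield $\{c^2\mid c\in A\}$ of $k$, which determines $A$.
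\end{proof}

\end{document}
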